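\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{claim*}{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\E}{\mathbb{E}}

\title{The exponent in the removal lemma for posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fekete and Kun proved that if a poset $Q$ of height $h$ and width $w$ has density less than $(\eps/2)^{hw^2}$ in a poset $P$, then $P$ is $\eps$-close to having no chain with $h$ elements. We determine the best exponent in this removal lemma for every $Q$, up to a factor of three and also up to an additive error of $2|Q|$. We find it exactly for a class that includes all complete multipartite posets and all forests. In particular, the optimal exponent in terms of height and width is $(h-1)w^2$. In these cases the exponent is the number of edges of the Hasse diagram, and we show that this formula fails for a graded poset with ten elements. For long chains we find the optimal base: the threshold is $((2e-o(1))\eps)^{h-1}$.

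As an application, every monotone class of posets has a one-sided test using $O(\eps^{-w})$ samples on large inputs, where $w$ is the width of a forbidden poset of minimum height. The removal lemmas extend to comparability graphs.
\end{abstract}

\textbf{Keywords:} Property testing, removal lemma, poset, Sidorenko's conjecture

\section{Introduction}

A removal lemma states that a structure with few copies of a pattern is close to a structure with none. The first one, for triangles, is due to Ruzsa and Szemer\'edi \cite{RS}. The bounds in such lemmas govern the cost of property testing, and they are seldom polynomial. Alon \cite{Al} proved that for graphs they are polynomial exactly when the pattern is bipartite, and Alon and Shapira \cite{AS} settled the same question for digraphs. See Gishboliner and Shapira \cite{GS} for a survey. Fekete and Kun \cite{FK} discovered that for posets every pattern has a polynomial bound. We study the degree of this polynomial.

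All posets are finite and their order $\prec$ is strict. An \emph{edge} is a pair $x\prec y$, and subposets need not be induced. The \emph{height} and the \emph{width} are the sizes of a largest chain and a largest antichain. We write $C_h$ for the chain on $[h]=\{1,\dots,h\}$, and $K_{h\times w}$ for the poset made of $h$ antichains of size $w$, each entirely below the next. The density $t(Q,P)$ is the proportion of maps $Q\to P$ that are \emph{homomorphisms}, that is, preserve $\prec$. Let $\dist_h(P)|P|^2$ be the least number of edges whose removal from $P$ leaves a $C_h$-free poset.

The main theorem of \cite{FK} says that if $Q$ has height $h\ge2$ and width $w$, then
\begin{equation}\label{eq:FK}
t(Q,P)\ge \big(\dist_h(P)/2\big)^{hw^2}\qquad\text{for every poset }P.
\end{equation}
Fekete and Kun also announce there that the exact degree is $h-1$ for chains, with a similar result for other structures that they do not specify. Define the \emph{removal exponent} $\theta(Q)$ as the infimum of those $a$ for which there is a $c>0$ with $t(Q,P)\ge c\dist_h(P)^a$ for every $P$.

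Two parameters control $\theta(Q)$. A \emph{ranking} of $Q$ is a homomorphism $\rho:Q\to C_h$, where $h$ is the height of $Q$. An edge $x\prec y$ is \emph{tight} if $\rho(y)=\rho(x)+1$. Let $\tau(Q)$ be the least number of tight edges in a ranking. Let $\nu(Q)$ be $|Q|$ minus the number of connected components of $Q$.

\begin{theorem}[Removal lemma for every poset]\label{thm:main}
Let $Q$ be a poset of height $h\ge2$ and let $\eps>0$. Every poset $P$ with $t(Q,P)<\eps^{\tau(Q)+2\nu(Q)}$ has a $C_h$-free subposet obtained by removing at most $\eps|P|^2$ edges. Moreover,
\[
\max\{\tau(Q),\nu(Q)\}\le\theta(Q)\le\tau(Q)+2\nu(Q),
\]
and the upper bound becomes false if $2$ is replaced by any smaller constant.
\end{theorem}

Thus $\theta(Q)$ is determined within a factor of three, and it differs from $\tau(Q)$ by less than $2|Q|$. Let $\cov(Q)$ be the number of edges of the Hasse diagram. Tight edges belong to this diagram, so the exponent is $O(hw)$ whenever the diagram has bounded degree. The exponent can also be far below $\cov(Q)$: for the disjoint union of $K_{2\times w}$ and $C_3$ it is $\Theta(w)$.

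The $i$th \emph{level} of $Q$ consists of the elements $x$ such that a longest chain ending at $x$ has $i$ elements. A \emph{spine} is a choice of an element $z_i$ in each level $i$ that is comparable to all elements of levels $i-1$ and $i+1$. The other edges between consecutive levels may be arbitrary.

\begin{theorem}[Exact exponents]\label{thm:exact}
Let $Q$ have height $h\ge2$. If $Q$ has a spine, or if its Hasse diagram is a forest, then $t(Q,P)\ge\dist_h(P)^{\cov(Q)}$ for every $P$, and $\theta(Q)=\cov(Q)$.
\end{theorem}

Every poset of height $h$ and width $w$ is a subposet of $K_{h\times w}$, which has a spine. This gives the form of \eqref{eq:FK} with the optimal exponent.

\begin{corollary}\label{cor:hw}
If $Q$ has height $h\ge2$ and width $w$, then $t(Q,P)\ge\dist_h(P)^{(h-1)w^2}$ for every $P$. The exponent is best possible for all $h$ and $w$.
\end{corollary}

Up to a constant factor, this inequality would also follow from the announced result on chains together with \cite[Lemma 3.1]{FK}. We claim no priority for the degree $h-1$.

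One might expect that $\theta(Q)=\cov(Q)$ whenever $Q$ is \emph{graded}, that is, all its maximal chains have the same size. For $h=2$ we have $\dist_2(P)=t(C_2,P)$, and the question is the asymmetric form of Sidorenko's conjecture \cite{Si,FHMZ}. A counterexample to Sidorenko's conjecture on $35$ vertices appears in a recent preprint \cite{OAI}. We do not use it. At a greater height there is a much simpler obstruction.

\begin{proposition}\label{prop:ten}
There is a graded poset $Q$ with ten elements such that $\tau(Q)=\cov(Q)=10$, $\nu(Q)=9$ and $\theta(Q)>10$.
\end{proposition}

We do not determine $\theta(Q)$ exactly for all $Q$. Already for $h=2$ this would mean finding the best exponent in Sidorenko's inequality for every bipartite graph.

For chains we also determine the base of the power. Let $\kappa_h$ be the largest constant such that $t(C_h,P)\ge\kappa_h\dist_h(P)^{h-1}$ for every $P$.

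\begin{theorem}[The optimal base for chains]\label{thm:chain}
For every $h\ge2$,
\[
\max\big\{1,\ e^{-12\sqrt h}(2e)^{h-1}\big\}\le\kappa_h\le(2e)^{h-1}.
\]
\end{theorem}

We turn to testing. Consider a monotone class of posets, and let $Q$ be a poset outside the class whose height $h\ge2$ is as small as possible. Every $C_h$-free poset is in the class. So if $P$ is \emph{$\eps$-far} from the class, meaning that more than $\eps|P|^2$ edges must be changed to reach it, then $\dist_h(P)\ge\eps$. Consider the test that samples $s$ elements uniformly and independently, and rejects if they span a copy of $Q$. It never rejects a member of the class. The one-sided test of \cite{FK} uses $O(\eps^{-hw^2})$ samples, while their test with $O(\eps^{-1})$ samples has two-sided error in general.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. Let $d(Q)$ be the least $d$ such that the tight edges of some ranking form a $d$-degenerate graph.

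\begin{theorem}[One-sided testing]\label{thm:test}
Let $Q$ have height $h\ge2$ and width $w$, and put $d=d(Q)$. There are constants $C,c>0$, depending only on $Q$, with the following properties. If $\dist_h(P)\ge\eps$, then $s$ samples span a copy of $Q$ with probability at least $1/2$ in each of these cases:
\begin{enumerate}
\item[(1)] $s\ge C\eps^{-w}$ and $|P|\ge C\eps^{-w-1}$;
\item[(2)] $s\ge C\eps^{-12d}$ and $|P|\ge C\eps^{-12d}$.
\end{enumerate}
Conversely, for every small $\eps$ there are arbitrarily large posets, $\eps$-far from being $Q$-free, for which this probability is less than $1/2$ when $s\le c\eps^{-d/2}$. For $Q=K_{h\times w}$ the same holds when $s\le c\eps^{-w(h-1)/h}$.
\end{theorem}

So the exponent of the test is $\Theta(d(Q))$ for every $Q$, and $w$ is the best bound on it in terms of the width alone. For a fixed height, a gap of $w/h$ remains for $K_{h\times w}$. Part (1) also improves the exponent $1/(hw^2)$ in the indistinguishability theorem \cite[Theorem 1.3]{FK}.

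\begin{corollary}[Indistinguishability]\label{cor:ind}
If $Q$ has height $h\ge2$ and width $w$, then every $Q$-free poset $P$ satisfies $\dist_h(P)=O_Q\big(|P|^{-1/(w+1)}\big)$.
\end{corollary}

Our proofs build on several earlier ideas. For $h=2$, the spine case of Theorem~\ref{thm:exact} is the theorem of Conlon, Fox and Sudakov \cite{CFS} on bipartite graphs with a vertex complete to the other side. They also obtained an approximate Sidorenko inequality by adding such a vertex. Random homomorphisms built from conditionally independent copies come from the entropy approach to that conjecture \cite{KR,LS,Sz,CKLL}. Here we apply this approach to a random chain supplied by Menger's theorem, and carry it through any number of levels. Theorem~\ref{thm:chain} uses a real-valued version of the rank function of \cite{FK}. Theorem~\ref{thm:test}(2) adapts the dependent random choice argument of Alon, Krivelevich and Sudakov \cite{AKS}, and random constructions give lower bounds for testing in \cite{Al,AS} as well. Proposition~\ref{prop:ten} was suggested by the fact that words in positive definite matrices can have negative trace \cite{JH}.

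Section~\ref{sec:chains} deals with chains and proves Theorem~\ref{thm:chain}. Theorems~\ref{thm:main} and~\ref{thm:exact} and Proposition~\ref{prop:ten} are proved in Section~\ref{sec:general}, and Theorem~\ref{thm:test} in Section~\ref{sec:test}. Section~\ref{sec:graphs} treats comparability graphs.

\section{Removing chains}\label{sec:chains}

Throughout, $n=|P|$. We need entropy inequalities in a form that also gives tail bounds. Let $U$ be a random element of $P^k$ and let $V$ be a random variable with finitely many values. Denote by $p(U\mid V)$ the positive random variable obtained by evaluating $n^k\Pr(U=u\mid V=v)$ at $(u,v)=(U,V)$. We write $p(U)$ if there is no conditioning. These quantities obey the chain rule and Bayes' formula.

For positive random variables, write $A\lesssim B$ if $\E(A/B)^c\le1$ for some $c>0$ depending only on the poset $Q$ that is being embedded. This is a property of the law of $A/B$. By Jensen's inequality $c$ may be decreased. Hence, by Cauchy--Schwarz, the relation is transitive and is preserved by products of boundedly many factors. It implies
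\[
\E\log A\le\E\log B\qquad\text{and}\qquad\Pr(A>\Lambda B)\le\Lambda^{-c}\quad(\Lambda>0).
\]
Suppose that $\pi(\cdot\mid v)$ is a probability distribution on $P^k$ for each $v$, and $\pi(U\mid V)>0$ almost surely. Then
\begin{equation}\label{eq:kernel}
n^k\pi(U\mid V)\lesssim p(U\mid V),
\end{equation}
because the ratio has expectation at most one. In particular,
\begin{equation}\label{eq:mono}
1\lesssim p(U\mid V)\lesssim p(U\mid V,V').
\end{equation}
Finally, if $Y$ is a random homomorphism $Q\to P$, then $t(Q,P)\ge\E[1/p(Y)]\ge\exp(-\E\log p(Y))$. Therefore
\begin{equation}\label{eq:count}
p(Y)\lesssim\eps^{-a}\quad\Longrightarrow\quad t(Q,P)\ge\eps^a.
\end{equation}

\begin{lemma}[A random chain]\label{lem:markov}
If $\dist_h(P)\ge\eps>0$, then there is a Markov chain $Z=(Z_1,\dots,Z_h)$ in $P$ with $Z_1\prec\dots\prec Z_h$ and $p(Z_i,Z_{i+1})\le\eps^{-1}$ for all $i<h$. It satisfies $p(Z_j\mid Z_i)\lesssim\eps^{-1}$ for all $i\ne j$, and $p(Z)\lesssim\eps^{-(h-1)}$.
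\end{lemma}

\begin{proof}
Form a digraph on $P\times[h]$ with an arc from $(x,i)$ to $(y,i+1)$ whenever $x\prec y$. Let $F$ be a set of arcs meeting all paths from $P\times\{1\}$ to $P\times\{h\}$. Delete from $P$ the edges underlying $F$. The remaining digraph has no directed path on $h$ vertices, so its transitive closure is a $C_h$-free subposet of $P$. Hence $|F|\ge\eps n^2$.

By Menger's theorem there are at least $\eps n^2$ arc-disjoint paths from $P\times\{1\}$ to $P\times\{h\}$. Choose one uniformly. Its $i$th arc takes any given value with probability at most $1/(\eps n^2)$. Let $Z$ be the Markov chain whose consecutive pairs have the same laws as those of this random path.

For $|i-j|=1$ we have $p(Z_j\mid Z_i)=p(Z_i,Z_j)/p(Z_i)\lesssim\eps^{-1}$ by \eqref{eq:mono}. In general, let $j'$ be the neighbour of $j$ in the direction of $i$. Then $p(Z_j\mid Z_i)\lesssim p(Z_j\mid Z_i,Z_{j'})=p(Z_j\mid Z_{j'})$. The last assertion follows from $p(Z)=p(Z_1,Z_2)\prod_{i=2}^{h-1}p(Z_{i+1}\mid Z_i)$.
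\end{proof}

By \eqref{eq:count}, this already gives $\kappa_h\ge1$. The base $2e$ needs a different argument. Fix $\gamma>0$ and write $u_+=\max\{u,0\}$. Proceeding along a linear extension of $P$, define
\begin{equation}\label{eq:rank}
f(y)=\min\Big\{s\ge0:\ \sum_{x\prec y}\big(1+f(x)-s\big)_+\le\gamma n\Big\}.
\end{equation}
By transitivity, $x\prec y$ implies $f(x)\le f(y)$. If $f(y)>0$, then the sum equals $\gamma n$ at $s=f(y)$. Let $c_k(y)n^k$ be the number of chains $x_1\prec\dots\prec x_k\prec y$, so that $c_0(y)=1$.

\begin{lemma}\label{lem:rank}
Let $\eta>0$ and $\lambda=2e^{1-4\eta}\gamma$. If $f(y)>k-1$, then $c_k(y)\ge e^{-4-2/\eta}\lambda^k$.
\end{lemma}

\begin{proof}
Put $b(u)=\min\{2,(2-\eta(u-1))_+\}$. This function is $\eta$-Lipschitz and equals $2$ for $u\le1$. Define
\[
\phi(z)=0\quad(z\le-1),\qquad\phi(z)=\exp\Big(-\int_z^\infty b(u)\,du\Big)\quad(z>-1).
\]
Then $\phi$ is nondecreasing, and $e^{-4-2/\eta}\le\phi(z)\le1$ for $z>-1$. We prove that
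\begin{equation}\label{eq:ind}
c_k(y)\ge\lambda^k\phi(f(y)-k)
\end{equation}
for all $k$ and $y$. This is clear for $k=0$. Take a counterexample with the least $k$, and with $y$ minimal for this $k$. Then $z=f(y)-k>-1$, so $f(y)>0$. For $x\prec y$ put
\[
s(x)=1+f(x)-f(y)\le1,\qquad a(x)=\frac{c_{k-1}(x)}{n\lambda^k\phi(z)}.
\]
The failure of \eqref{eq:ind} means that $\sum_{x\prec y}a(x)<1$. Its validity for $k-1$ gives $a(x)\ge\phi(z+s(x))/(n\lambda\phi(z))$. Since $\sum_{x\prec y}s(x)_+=\gamma n$, we obtain
\begin{equation}\label{eq:sigma}
\frac{e^{4\eta}}{2e}=\frac\gamma\lambda\le\Sigma:=\sum_{x\prec y,\ s(x)>0}a(x)\,s(x)\,\frac{\phi(z)}{\phi(z+s(x))}.
\end{equation}
If $z\le0$, then the last fraction equals $e^{-2s(x)}$. As $se^{-2s}\le1/(2e)$, this contradicts \eqref{eq:sigma}. So $z>0$. Put $\beta=b(z)$. The Lipschitz property gives
\begin{equation}\label{eq:lip}
\phi(z+u)\ge\phi(z)e^{\beta u-\eta/2}\qquad(-1\le u\le1).
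\end{equation}

\begin{claim*}
For $0\le u\le1$, the sum $G(u)$ of $a(x)$ over all $x\prec y$ with $s(x)\ge u$ is at most $1-e^{-\beta(1-u)}+\eta/2$.
\end{claim*}

We may assume that there is such an $x$, and we let $x_0$ be a minimal one. The predecessors of $x_0$ do not contribute to $G(u)$. By \eqref{eq:ind} for $x_0$ and by \eqref{eq:lip}, their total weight is
\[
\frac{c_k(x_0)}{\lambda^k\phi(z)}\ge\frac{\phi(z-1+u)}{\phi(z)}\ge e^{-\beta(1-u)-\eta/2}\ge e^{-\beta(1-u)}-\frac\eta2.
\]
All the weights add up to less than one, so the claim follows.

Let $g(s)=se^{-\beta s}$. Put $s_0=1$ if $\beta\le1$ and $s_0=1/\beta$ otherwise. Then $g$ increases on $[0,s_0]$ and $g(s)\le g(\min\{s,s_0\})\le1$ for $s\in[0,1]$. Hence \eqref{eq:lip} and the claim give
\[
\Sigma\le e^{\eta/2}\int_0^{s_0}g'(u)G(u)\,du\le e^{\eta/2}\Big(I+\frac\eta2\Big),\qquad I=\int_0^{s_0}(1-\beta u)(e^{-\beta u}-e^{-\beta})\,du.
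\]
For $\beta\le1$ we have $I=\beta e^{-\beta}/2\le1/(2e)$. For $\beta>1$ we have $I=(2-e^{1-\beta})/(2e\beta)\le1/(2e)$, since $e^{1-\beta}\ge2-\beta$. Thus $\Sigma\le e^{\eta/2}(1+e\eta)/(2e)<e^{4\eta}/(2e)$, contradicting \eqref{eq:sigma}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chain}]
Let $\eps=\dist_h(P)>0$, $\gamma=(1-1/h)\eps$ and $\eta=h^{-1/2}$. Choose $\xi$ uniformly in $[0,1)$ and put $r(x)=\min\{\lceil f(x)-\xi\rceil,h-2\}$. The function $r$ is nondecreasing along edges and takes at most $h-1$ values. Removing the edges on which it is constant therefore leaves a $C_h$-free poset.

A removed edge $x\prec y$ satisfies $\lceil f(x)-\xi\rceil=\lceil f(y)-\xi\rceil$ or $f(x)>h-3$. The first event has probability $(1+f(x)-f(y))_+$. By \eqref{eq:rank}, it holds for at most $\gamma n^2$ edges on average. Hence at least $(\eps-\gamma)n^2=\eps n^2/h$ edges $x\prec y$ have $f(x)>h-3$. Lemma~\ref{lem:rank} with $k=h-2$ gives
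\[
t(C_h,P)=\frac1{n^2}\sum_{x\prec y}c_{h-2}(x)\ge\frac\eps h\,e^{-4-2/\eta}\lambda^{h-2}\ge\frac{e^{-6\sqrt h}}{2e^6h}(2e\eps)^{h-1}\ge e^{-12\sqrt h}(2e\eps)^{h-1}.
\]

For the upper bound we use the example in \cite[Proposition 2.2]{FK}. A disjoint union of $m$ equal chains has $t(C_h,P)\le m^{1-h}/h!$, and Tur\'an's theorem gives $\dist_h(P)\ge\frac1{(2h-2)m}-\frac1{2n}$. Letting $n\to\infty$ yields $\kappa_h\le(2h-2)^{h-1}/h!\le(2e)^{h-1}$.
\end{proof}

\section{Removing arbitrary posets}\label{sec:general}

Suppose that $\dist_h(P)\ge\eps>0$, and let $Z$ be given by Lemma~\ref{lem:markov}. We attach further random elements to $Z$, one level at a time. Terms with an index outside $[h]$ are to be omitted.

Let $R_1,\dots,R_h$ be disjoint finite sets. For each $v\in R_i$, let a set $\Gamma(v)\subseteq R_{i-1}$ be given. Write $X_S=(X_u)_{u\in S}$, and put
\[
B_i=(Z_1,\dots,Z_{i-1},X_{R_1},\dots,X_{R_{i-2}}),\qquad T_v=(B_i,X_{\Gamma(v)})\quad(v\in R_i).
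\]
For $i=1,\dots,h$ and for each $v\in R_i$ in turn, use fresh randomness to draw $X_v$ from the conditional law of $Z_i$ given $(T_v,Z_{i+1})$. Put $p_v=p(X_v\mid T_v,Z_{i+1})$. Conditioning on all of $Z$ and all earlier choices does not change $p_v$, so
\begin{equation}\label{eq:prod}
p(X\mid Z)=\prod_vp_v.
\end{equation}

\begin{lemma}\label{lem:attach}
For $v\in R_i$ the following hold.
\begin{enumerate}
\item[(1)] $Z_{i-1}\prec X_v\prec Z_{i+1}$, and $X_u\prec X_v$ for all $u\in\Gamma(v)$.
\item[(2)] $p_v\lesssim\eps^{-k(v)}$, where $k(v)=|\Gamma(v)|+|\{i-1,i+1\}\cap[h]|$.
\end{enumerate}
\end{lemma}

\begin{proof}
By construction,
\begin{equation}\label{eq:law}
(X_v,T_v,Z_{i+1})\text{ has the same law as }(Z_i,T_v,Z_{i+1}).
\end{equation}
This gives $Z_{i-1}\prec X_v\prec Z_{i+1}$. For $u\in\Gamma(v)$ we then have $X_u\prec Z_i$, and \eqref{eq:law} gives $X_u\prec X_v$. This proves (1).

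The tuple $B_{i+1}$ is generated from $Z_1,\dots,Z_i$ and fresh randomness. Hence it is conditionally independent of $Z_{i+1}$ given $Z_i$. Also, $T_v$ is a part of $B_{i+1}$. For $i<h$ put $\lambda_v=p_v/p(X_v\mid T_v)$. By \eqref{eq:law} and Bayes' formula, $\lambda_v$ has the law of
\[
\frac{p(Z_i\mid T_v,Z_{i+1})}{p(Z_i\mid T_v)}=\frac{p(Z_{i+1}\mid Z_i,T_v)}{p(Z_{i+1}\mid T_v)}=\frac{p(Z_{i+1}\mid Z_i)}{p(Z_{i+1}\mid T_v)}.
\]
Lemma~\ref{lem:markov} and \eqref{eq:mono} show that $\lambda_v\lesssim\eps^{-1}$.

If $i=1$, then $p_v$ has the law of $p(Z_1\mid Z_2)$, and (2) holds. Let $i\ge2$. The variable $p(X_v\mid T_v)$ has the law of
\[
p(Z_i\mid T_v)=p(Z_i\mid B_i)\,\frac{p(X_{\Gamma(v)}\mid B_i,Z_i)}{p(X_{\Gamma(v)}\mid B_i)}.
\]
The first factor is $p(Z_i\mid Z_{i-1})\lesssim\eps^{-1}$. For $u\in\Gamma(v)$, the tuple $T_u$ is a part of $B_i$. So the elements $X_u$ are independent given $(B_i,Z_i)$, and the numerator equals $\prod_{u\in\Gamma(v)}p_u$. For the denominator, \eqref{eq:kernel} gives
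\[
\prod_{u\in\Gamma(v)}p(X_u\mid T_u)\lesssim p(X_{\Gamma(v)}\mid B_i).
\]
Consequently
\[
p(Z_i\mid T_v)\lesssim\eps^{-1}\prod_{u\in\Gamma(v)}\lambda_u\lesssim\eps^{-1-|\Gamma(v)|}.
\]
This proves (2) for $i=h$. For $i<h$, multiply by the bound for $\lambda_v$.
\end{proof}

The edges that skip a rank are now preserved automatically. Indeed, if $u\in R_i$, $v\in R_j$ and $j\ge i+2$, then
\begin{equation}\label{eq:long}
X_u\prec Z_{i+1}\preceq Z_{j-1}\prec X_v.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
We show that $t(Q,P)\ge\eps^{\tau(Q)+2\nu(Q)}$ whenever $\dist_h(P)\ge\eps$. Isolated elements of $Q$ affect neither side, so assume that there are none. Choose a ranking $\rho$ with $\tau(Q)$ tight edges. Moving a minimal element to rank $1$, or a maximal element to rank $h$, creates no new tight edge. We may thus assume that every component meets both of these ranks.

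Apply the construction with $R_i=\rho^{-1}(i)$, where $\Gamma(v)$ is the set of predecessors of $v$ in $R_{i-1}$. By Lemma~\ref{lem:attach}(1) and \eqref{eq:long}, $X$ is a homomorphism. Moreover,
\[
\sum_vk(v)=\tau(Q)+2|Q|-|R_1|-|R_h|\le\tau(Q)+2\nu(Q).
\]
Since $p(X)\lesssim p(X\mid Z)$, the result follows from \eqref{eq:prod}, Lemma~\ref{lem:attach}(2) and \eqref{eq:count}.
\end{proof}

All our lower bounds come from one construction. A \emph{template of density $q>0$} consists of a finite set $\Omega$ and functions $W_{ij}:\Omega^2\to[0,1]$, for $1\le i<j\le h$, such that
\begin{itemize}
\item every row and column of every $W_{i,i+1}$ has average $q$;
\item if $i<j<l$ and $W_{ij}(a,b)W_{jl}(b,c)>0$, then $W_{il}(a,c)=1$.
\end{itemize}
In the examples, functions that are not specified are identically $1$. Put
\[
t(Q,W)=\max_\rho\ \E\prod_{u\prec v}W_{\rho(u)\rho(v)}(a_u,a_v),
\]
where $\rho$ runs over the rankings of $Q$ and the labels $a_u\in\Omega$ are uniform and independent.

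\begin{lemma}\label{lem:template}
Every template of density $q$ satisfies $t(Q,W)\ge q^{\theta(Q)}$.
\end{lemma}

\begin{proof}
Take layers $V_i=\{i\}\times\Omega\times[N]$ of size $M=|\Omega|N$, and let $N\to\infty$. For $i<j$, put an element of $V_i$ with label $a$ below an element of $V_j$ with label $b$ with probability $W_{ij}(a,b)$, independently for all pairs. The second condition ensures that we get a poset $P$.

With probability $1-o(1)$, every element is comparable to $(1+o(1))qM$ elements in each adjacent layer. In that case there are $(1+o(1))M(qM)^{h-1}$ copies of $C_h$, and each edge lies in at most $(1+o(1))(qM)^{h-2}$ of them. Hence $\dist_h(P)\ge q/(2h^2)$ for large $N$.

The layers are antichains, so every homomorphism $Q\to P$ induces a ranking. It follows that $\E\,t(Q,P)\le t(Q,W)+o(1)$. By Markov's inequality, some outcome has both $\dist_h(P)\ge q/(2h^2)$ and $t(Q,P)\le2t(Q,W)+o(1)$.

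The $k$th tensor power of $W$ is a template on $\Omega^k$. It replaces $q$ and $t(Q,W)$ by their $k$th powers. So for every $a>\theta(Q)$ there is a $c>0$ such that $2t(Q,W)^k\ge c\,(q^k/(2h^2))^a$ for all $k$. Take $k$th roots, let $k\to\infty$, and let $a$ tend to $\theta(Q)$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:main}]
If $|\Omega|=1$ and $W_{i,i+1}=1/2$, then $t(Q,W)=2^{-\tau(Q)}$. If $|\Omega|=2$ and every $W_{ij}(a,b)$ is the indicator of $a=b$, then $t(Q,W)=2^{-\nu(Q)}$. Both templates have density $1/2$, so $\theta(Q)\ge\max\{\tau(Q),\nu(Q)\}$.

It remains to show that the coefficient $2$ is optimal. Fix integers $k,r\ge2$, put $h=2k-1$, and let $w$ be large. Let $Q$ be the disjoint union of $K_{k\times w}$ and $C_h$. Using odd ranks on $K_{k\times w}$, we see that $\tau(Q)=h-1$. Also $\nu(Q)=kw+h-2$. On $\Omega=[2^r]^{k-1}$ define, for $j\in[k-1]$,
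\[
W_{2j-1,2j}(a,b)=W_{2j,2j+1}(a,b)=\tfrac12\mathbf 1[a_j=b_j],\qquad W_{2j-1,2j+1}(a,b)=\mathbf 1[a_j=b_j].
\]
This is a template of density $2^{-r-1}$.

\begin{claim*}
$t(Q,W)\le2^{-2r(k-1)w+O(1)}$, where the implied constant depends only on $k$ and $r$.
\end{claim*}

Each tight edge contributes a factor of at most $1/2$. So it suffices to consider a ranking with fewer than $2rkw$ tight edges. Let $\ell_j$ be a most frequent rank on level $j$ of $K_{k\times w}$. It occurs there at least $w/h$ times, and $\ell_1<\dots<\ell_k$. If $\ell_{j+1}=\ell_j+1$, then there are at least $(w/h)^2$ tight edges, which is too many. Hence $\ell_j=2j-1$ for all $j$.

An element of level $j$ with a different rank has rank $2j-2$ or $2j$. It lies in at least $w/h$ tight edges, whose other ends have odd rank. So there are at most $2rkh$ such exceptional elements. For the product to be nonzero, the labels of all unexceptional elements of levels $j$ and $j+1$ must agree in coordinate $j$. This has probability at most $2^{-2rw+O(1)}$, independently for each $j\in[k-1]$. The claim follows.

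Lemma~\ref{lem:template} now gives
\[
\liminf_{w\to\infty}\frac{\theta(Q)-\tau(Q)}{\nu(Q)}\ge2\cdot\frac r{r+1}\cdot\frac{k-1}k,
\]
and the right side can be made arbitrarily close to $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose that $Q$ has a spine $z_1,\dots,z_h$. Every element lies on a chain with $h$ elements, so the only ranking is the one by levels. Every edge that is not tight has a spine element strictly between its ends. Thus $\tau(Q)=\cov(Q)$, and $\theta(Q)\ge\cov(Q)$ by Theorem~\ref{thm:main}.

Let $R_i$ be level $i$ without $z_i$, and let $\Gamma(v)$ be the set of predecessors of $v$ in $R_{i-1}$. Map $z_i$ to $Z_i$ and $v$ to $X_v$. This is a homomorphism by Lemma~\ref{lem:attach}(1). We have $p(Z,X)\lesssim\eps^{-a}$ with $a=h-1+\sum_vk(v)$. This sum counts every tight edge exactly once, so $a=\cov(Q)$ and \eqref{eq:count} applies.

Now suppose that the Hasse diagram is a forest. Then $\theta(Q)\ge\nu(Q)=\cov(Q)$. For the upper bound, let $\rho$ be the ranking by levels. Density is multiplicative over components, so we treat each component with an edge separately, using a tree-indexed Markov chain as in \cite{BP}. The component has an edge between levels $1$ and $2$. Map it to $(Z_1,Z_2)$, and explore the rest of the tree from there. When $v$ is reached from $u$, draw its image from the law of $Z_{\rho(v)}$ conditioned on $Z_{\rho(u)}$ being the image of $u$. For every edge $uv$ of the tree, the pair of images has the law of $(Z_{\rho(u)},Z_{\rho(v)})$. We therefore get a homomorphism $Y$. By Lemma~\ref{lem:markov}, each edge of the tree contributes a factor $\lesssim\eps^{-1}$ to $p(Y)$, and \eqref{eq:count} completes the proof.
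\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ten}]
Let $Q$ have levels $\{u,u'\}$, $\{v_1,v_2,v_3\}$, $\{x_1,x_2,x_3\}$ and $\{y,y'\}$. Its Hasse diagram consists of the cycle
\[
u\prec v_1\prec x_1\succ v_2\prec x_2\prec y\succ x_3\succ v_3\succ u
\]
and the pendant edges $u'\prec v_2$ and $x_1\prec y'$. This poset is graded, so it has only one ranking. Hence $\tau(Q)=\cov(Q)=10$, and $\nu(Q)=9$.

On $\Omega=\{-1,1\}^2$ put $W_{i,i+1}(a,b)=\frac12+\frac18a^{\mathsf T}M_ib$, where
\[
M_1=\begin{pmatrix}1&1\\0&0\end{pmatrix},\qquad M_2=\begin{pmatrix}1&0\\0&2\end{pmatrix},\qquad M_3=\begin{pmatrix}3&0\\-1&0\end{pmatrix}.
\]
This is a template of density $1/2$. Each pendant edge contributes a factor of $1/2$. Expand the product along the cycle. Since a uniform $a\in\Omega$ has mean zero and $\E\,aa^{\mathsf T}$ is the identity matrix, only two terms survive:
\[
t(Q,W)=\tfrac14\Big(2^{-8}+8^{-8}\operatorname{tr}\big(M_1M_2^3M_3\,(M_1M_2M_3)^{\mathsf T}\big)\Big)=\tfrac14\big(2^{-8}-5\cdot8^{-8}\big)<2^{-10}.
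\]
By Lemma~\ref{lem:template}, $\theta(Q)>10$.
\end{proof}

\section{Testing monotone classes of posets}\label{sec:test}

Suppose again that $\dist_h(P)\ge\eps$. Apply the construction of Section~\ref{sec:general} with $|R_i|=w-1$ and $\Gamma(v)=R_{i-1}$, and put $Y_i=(Z_i,X_{R_i})\in P^w$. Then $Y=(Y_1,\dots,Y_h)$ is a random homomorphism $K_{h\times w}\to P$. Every $p_v$ satisfies $p_v\lesssim\eps^{-w-1}$. We need a bound for each marginal of $Y$.

\begin{lemma}\label{lem:marginal}
For every $S\subseteq K_{h\times w}$, the restriction $Y_S$ satisfies $p(Y_S)\lesssim\eps^{-w|S|}$.
\end{lemma}

\begin{proof}
For $v\in R_i$ we have $T_v=(Y_1,\dots,Y_{i-1})$. Given this tuple and $Z_{i+1},\dots,Z_h$, the entries of $Y_i$ are independent and identically distributed. By induction on $i$, the law of $(Y_1,\dots,Y_i,Z_{i+1},\dots,Z_h)$ is therefore invariant under permuting the entries within each of $Y_1,\dots,Y_i$. So we may assume that $S$ contains the position of $Z_i$ whenever it meets level $i$.

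Expand $p(Y_S)$ by the chain rule. List the relevant $Z_i$ first, in increasing order, and then the $X_v$ in the order of their construction. By \eqref{eq:mono} and Lemma~\ref{lem:markov}, each $Z_i$ contributes a factor $\lesssim\eps^{-1}$. Each $X_v$ contributes a factor $\lesssim p_v\lesssim\eps^{-w-1}$. A level meeting $S$ in $j\ge1$ elements thus adds $1+(j-1)(w+1)\le wj$ to the exponent, since $j\le w$.
\end{proof}

Below, $\Lambda$ is a large constant depending on $Q$, and $C$ is large compared to $\Lambda$.

\begin{proof}[Proof of Theorem~\ref{thm:test}(1)]
It suffices to find $K_{h\times w}$. Call a value of $Y$ \emph{good} if it is injective and $p(Y_S)\le\Lambda\eps^{-w|S|}$ for all $S$. Only entries in the same level can coincide. The probability that $X_v$ repeats an earlier entry is at most
\[
\Pr(p_v>\Lambda\eps^{-w-1})+w\Lambda\eps^{-w-1}/n.
\]
Since $n\ge C\eps^{-w-1}$, this and Lemma~\ref{lem:marginal} show that $Y$ is good with probability at least $1/2$.

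Put $g(y)=n^{hw}\Pr(Y=y)$ for good $y$, and $g(y)=0$ otherwise. The average of $g$ over $P^{hw}$ lies in $[1/2,1]$. Let $g_S$ be obtained from $g$ by averaging over the coordinates outside $S$. Then $g_S\le\Lambda\eps^{-w|S|}$ everywhere, so the average of $g_S^2$ obeys the same bound.

Take $hw$ disjoint blocks of $m=\lfloor s/(hw)\rfloor$ samples, one block for each element of $K_{h\times w}$. Let $\Sigma$ be the average of $g$ over the $m^{hw}$ ways to choose one sample from each block. Then $\E\Sigma\ge1/2$. Group the pairs of choices according to the set $S$ of blocks in which they use the same sample. This gives
\[
\operatorname{Var}\Sigma\le\Lambda\sum_{S\ne\emptyset}(m\eps^w)^{-|S|}\le\tfrac18.
\]
By Chebyshev's inequality, $\Sigma>0$ with probability at least $1/2$. In that case the sample spans a copy of $K_{h\times w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}(2)]
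Now use $Y$ with $2d$ in place of $w$, independently of the sample. We only use $|Q|$ disjoint blocks of $m=\lfloor C\eps^{-12d}/|Q|\rfloor$ samples, so $m\le n$. Let $U_i$ be the set of elements above all entries of $Y_{i-1}$ and below all entries of $Y_{i+1}$. If $j\ge i+2$, then $U_i$ lies entirely below $U_j$. For $A,B\subseteq P$, let $U_i(A,B)$ be the set of elements of $U_i$ that are above all of $A$ and below all of $B$.

\begin{claim*}
With probability at least $3/4$, we have $|U_i(A,B)|\ge\Lambda n/m$ for all $i$ and all sets $A\subseteq U_{i-1}$, $B\subseteq U_{i+1}$ of sampled elements with $|A|+|B|\le d$.
\end{claim*}

Condition on the sample. By Lemma~\ref{lem:marginal}, with probability at least $7/8$ we have $p(Y_{i-1},Y_i,Y_{i+1})\le\Lambda\eps^{-12d^2}$ for all $i$. Fix $i$, $A$ and $B$. The set $U_i(A,B)$ is determined by $Y_{i-1}$ and $Y_{i+1}$. If $A\subseteq U_{i-1}$ and $B\subseteq U_{i+1}$, then it contains all $2d$ entries of $Y_i$. A violation therefore confines $(Y_{i-1},Y_i,Y_{i+1})$ to a set of uniform measure at most $(\Lambda/m)^{2d}$. There are at most $h(3|Q|m)^d$ choices of $i,A,B$. So the claim fails with probability at most
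\[
\tfrac18+h(3|Q|m)^d\,\Lambda\eps^{-12d^2}(\Lambda/m)^{2d}=\tfrac18+h(3|Q|)^d\Lambda^{2d+1}(m\eps^{12d})^{-d}\le\tfrac14.
\]

Choose a ranking $\rho$ and an order $v_1,\dots,v_{|Q|}$ of $Q$ in which each element has at most $d$ tight edges to earlier ones. At step $j$, let $A$ and $B$ be the images of the earlier lower and upper neighbours of $v_j$ along tight edges. Map $v_j$ to an unused element of $U_{\rho(v_j)}(A,B)$ occurring in block $j$. This candidate set is determined by $Y$ and the earlier blocks. If it has at least $\Lambda n/m\ge2|Q|$ elements, then the step fails with conditional probability at most $(1-\Lambda/(2m))^m\le e^{-\Lambda/2}$. Hence the procedure fails with probability at most $1/4+|Q|e^{-\Lambda/2}\le1/2$. If it succeeds, then it preserves the tight edges by construction, and it preserves the other edges because $U_i$ lies below $U_j$ for $j\ge i+2$.
\end{proof}

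Corollary~\ref{cor:ind} follows from part (1), since a $Q$-free poset with $\eps=\dist_h(P)>0$ must have $|P|<C\eps^{-w-1}$.

\begin{remark}\label{rem:far}
By Corollary~\ref{cor:ind}, if $\dist_h(P)\ge2\eps$ and $P$ is large enough, then $P$ is $\eps$-far from being $Q$-free. The posets in Lemma~\ref{lem:template} are arbitrarily large. So our lower bounds on the removal exponent remain valid if one only asks for a $Q$-free subposet.
\end{remark}

\begin{proof}[Proof of the converse in Theorem~\ref{thm:test}]
Take the random poset $P$ from Lemma~\ref{lem:template} with $|\Omega|=1$ and $W_{i,i+1}=q=4h^2\eps$. By Remark~\ref{rem:far}, it is $\eps$-far from being $Q$-free with probability $1-o(1)$.

A copy of $Q$ induces a ranking. Its tight edges do not form a $(d-1)$-degenerate graph, so they contain a subgraph of minimum degree at least $d$. This subgraph has $k\le|Q|$ vertices and at least $dk/2$ edges, all between consecutive layers. Over the choice of both $P$ and the sample, such a subgraph appears in the sample with probability at most $\sum_{k=1}^{|Q|}2^{k^2}(sq^{d/2})^k$. For $Q=K_{h\times w}$, a copy appears with probability at most $s^{hw}q^{(h-1)w^2}$. For small $c$, these bounds are less than $1/4$ in the stated ranges of $s$. Markov's inequality now gives an outcome of $P$ with the required properties.
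\end{proof}

\section{Comparability graphs}\label{sec:graphs}

Let $F$ be a graph with chromatic number $\chi\ge2$ and independence number $\alpha$. Let $\tau(F)$ be the least number of edges joining consecutive colours in a proper colouring $V(F)\to[\chi]$. Let $\nu(F)$ be the number of edges in a spanning forest of $F$, and let $t(F,G)$ be the homomorphism density. The next theorem improves the bound $(\eps/2)^{\chi\alpha^2}$ of \cite[Theorem 4.1]{FK}.

\begin{theorem}[Removal lemma for comparability graphs]
Put $a=\min\{\tau(F)+2\nu(F),(\chi-1)\alpha^2\}$. If $G$ is a comparability graph with $t(F,G)<\eps^a$, then removing at most $\eps|V(G)|^2$ edges from $G$ leaves a $K_\chi$-free comparability graph. No exponent below $\max\{\tau(F),\nu(F)\}$ has this property. In particular, $(\chi-1)\alpha^2$ is optimal for the complete $\chi$-partite graph with classes of size $\alpha$.
\end{theorem}

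\begin{proof}
Take a colouring attaining $\tau(F)$, orient every edge towards the larger colour, and let $Q$ be the transitive closure. Then $Q$ is a subposet of $K_{\chi\times\alpha}$. Its levels properly colour $F$, so its height is exactly $\chi$. Moreover, $\tau(Q)\le\tau(F)$ and $\nu(Q)=\nu(F)$. If $G$ is the comparability graph of $P$, then $t(Q,P)\le t(F,G)$. Theorem~\ref{thm:main} or Theorem~\ref{thm:exact} (for $K_{\chi\times\alpha}$) gives a $C_\chi$-free subposet of $P$, and we take its comparability graph.

For the lower bound, use the two templates that gave $\theta\ge\tau$ and $\theta\ge\nu$, with $h=\chi$. The proof of Lemma~\ref{lem:template} applies to the comparability graphs of the resulting posets. Homomorphisms from $F$ induce proper colourings in place of rankings, and the count of chains through an edge is a count of copies of $K_\chi$.
\end{proof}

\end{document}
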